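\documentclass[11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\kl}{kl}
\DeclareMathOperator{\Poi}{Poi}

\title{Strong Fano inequalities for random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fano's inequality for random variables, due to Gerchinovitz, M\'enard and Stoltz, bounds a success level by about $K/\ln(1/q)$. Here $K$ is an average Kullback-Leibler divergence and $q$ is the success level under the alternatives. For independent observations, we bound the worst-case success level by $\exp\bigl(-(\sqrt{\ln(1/q)}-\sqrt K)_+^2/v\bigr)$, with the same $K$ and $q$. If the alternatives are mixtures of products whose one-observation likelihood ratios are at least $\delta$, then $v=1/\delta$ for every sample size, and this value is optimal. If densities are only bounded from above and $K$ is the mutual information, then $v$ is logarithmic in the sample size, and this order is optimal. The second result contains the strong Fano inequality of Liu, van Handel and Verd\'u for bounded densities and improves its dependence on the sample size exponentially. We give applications to posterior concentration, list decoding and binary testing.
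\end{abstract}

\section{Introduction}

Many minimax lower bounds rest on Fano's inequality, which limits how well one of many hypotheses can be identified from data. Consider $N\geq2$ distributions $\P_1,\dots,\P_N$ with average $\ol\P$, and a partition $A_1,\dots,A_N$ of the sample space. The textbook statement is
\[
\frac1N\sum_{i=1}^N\P_i(A_i)\leq\frac{I+\ln2}{\ln N}\,,\qquad\text{where}\quad I=\frac1N\sum_{i=1}^N\KL\bigl(\P_i,\ol\P\bigr)\,.
\]
Building on \cite{HV,Gus,CGZ}, Gerchinovitz, M\'enard and Stoltz \cite{GMS} extended it to any prior $\nu$ on a set $\Theta$, any pairs of distributions $\P_\theta,\Q_\theta$, and any $[0,1]$--valued random variables $Z_\theta$. Put
\[
p_\theta=\E_{\P_\theta}[Z_\theta]\,,\qquad q_\theta=\E_{\Q_\theta}[Z_\theta]\,,\qquad K_\theta=\KL(\P_\theta,\Q_\theta)\,,
\]
and let $\ol p,\ol q,\ol K$ be the averages under $\nu$. With $\kl$ the divergence between Bernoulli distributions, the Kullback-Leibler case of their main result is
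\begin{equation}\label{eq:GMS}
\kl(\ol p,\ol q)\leq\int\kl(p_\theta,q_\theta)\d\nu(\theta)\leq\ol K\,,\qquad\text{hence}\qquad \ol p\leq\frac{\ol K+\ln2}{\ln(1/\ol q)}\,.
\end{equation}

This is a weak converse. When $\ol K=\frac14\ln(1/\ol q)$, it allows success with probability $1/4$ under every $\theta$, however small $\ol q$ is. For arbitrary distributions this does happen, but most applications involve $n$ independent observations. For these, the best improvement we know of that uses no stronger divergence is due to Liu, van Handel and Verd\'u \cite[Section~3]{LHV}. It concerns the geometric mean
\[
\wt p=\e^{-\ell}\geq\inf_\theta p_\theta\,,\qquad\text{where}\quad \ell=\int\ln(1/p_\theta)\d\nu(\theta)\,.
\]
In the setting of a partition, if each observation has a density at most $a$ with respect to a fixed probability distribution, then
\begin{equation}\label{eq:LHV}
\ln N\leq I+2\sqrt{V\ell}+\ell\,,\qquad\text{where}\quad V=n(a-1)\,.
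\end{equation}
For fixed $a>1$, this can force $\wt p\to0$ only when $\ln N\gg\sqrt n$.

\paragraph{Content and outline.}
For independent observations we prove inequalities of the form
\begin{equation}\label{eq:main}
\wt p\leq\exp\Biggl(-\frac{\bigl(\sqrt{\ln(1/q)}-\sqrt K\,\bigr)_+^2}{v}\Biggr)\,,
\end{equation}
for arbitrary priors and random variables. In the case of a partition, $q=1/N$. Theorems~\ref{th:A} and~\ref{th:B} give the following values of $v$.
\begin{center}
\begin{tabular}{lll}
\hline
Assumption & $K$ & $v$\\
\hline
Each $\Q_\theta$ is a mixture of products with factors $\geq\delta P_{\theta,k}$ & $\ol K$ & $1/\delta$\\
Likelihood ratios of one observation are at least $\delta$ & $I$ & $2+\ln(1/\delta)$\\
Densities are bounded from above, as in \eqref{eq:LHV} & $I$ & $1+\ln(V/I)$\\
\hline
\end{tabular}
\end{center}
The first value is exactly optimal and the third is of optimal order. The third lowers the requirement $\ln N\gg\sqrt n$ to $\ln N\gg\ln n$, which cannot be weakened.

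Section~\ref{sec:tools} states our main ingredients, two comparisons between R\'enyi divergences of different orders. Section~\ref{sec:example} shows the method on a partition, and Section~\ref{sec:general} contains the main theorems. Sections~\ref{sec:appl} and~\ref{sec:one} are devoted to applications. Section~\ref{sec:lit} separates what is new from what is borrowed. The comparisons are proved in Section~\ref{sec:proofs}, and the claims of optimality in Appendix~\ref{sec:sharp}.

\section{Comparisons between R\'enyi divergences}\label{sec:tools}

Throughout, $\Omega=\Omega_1\times\dots\times\Omega_n$ is a product of measurable spaces and $\delta\in(0,1)$. Families of distributions are Markov kernels, and $(\theta,x)\mapsto Z_\theta(x)$ and $\theta\mapsto K_\theta$ are measurable. We write $t_+=\max\{t,0\}$ and $\ln_+t=(\ln t)_+$.

\subsection{R\'enyi divergences and data processing}

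For $\P\ll\Q$ and $\alpha>0$, let
\[
D_\alpha(\P,\Q)=\frac1{\alpha-1}\ln\E_\Q\biggl[\Bigl(\frac{\mathrm d\P}{\mathrm d\Q}\Bigr)^{\alpha}\biggr]\quad(\alpha\neq1)\,,\qquad D_1=\KL\,,\qquad \eta=1-\frac1\alpha\,.
\]
The letter $\eta$ is always tied to $\alpha$ in this way. We write $d_\alpha(p,q)$ for the divergence between Bernoulli distributions. Recall that $D_\alpha$ is nondecreasing in $\alpha$ \cite{EH}. The next lemma is known.

\begin{lemma}\label{lem:DP}
Let $Z$ take values in $[0,1]$, and let $p=\E_\P[Z]$ and $q=\E_\Q[Z]$. Then $d_\alpha(p,q)\leq D_\alpha(\P,\Q)$. In particular, $p\leq\bigl(q\,\e^{D_\alpha(\P,\Q)}\bigr)^\eta$ for $\alpha>1$.
\end{lemma}

\begin{proof}
The first claim is \cite[Corollary~2]{GMS}, because $D_\alpha$ is an increasing function of an $f$--divergence. For $\alpha>1$ it gives $p^\alpha q^{1-\alpha}\leq\e^{(\alpha-1)D_\alpha(\P,\Q)}$, which is the second claim.
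\end{proof}

\subsection{A product against a mixture of products}

\begin{definition}
Let $\P=P_1\otimes\dots\otimes P_n$. A distribution $\Q$ is a $\delta$--mixture for $\P$ if $\Q=\int\Q_u\d\mu(u)$ for a probability distribution $\mu$ and product distributions $\Q_u=Q_{u,1}\otimes\dots\otimes Q_{u,n}$ with $Q_{u,k}\geq\delta P_k$ for all $u$ and $k$.
\end{definition}

There is no condition on $\mu$, and $Q_{u,k}$ may have a singular part with respect to $P_k$. Since $\mathrm d\P/\mathrm d\Q\leq\delta^{-n}$, all the $D_\alpha(\P,\Q)$ are finite.

\begin{theorem}\label{th:mono}
If $\Q$ is a $\delta$--mixture for $\P$, then
\[
\alpha\longmapsto\Bigl(\frac1\alpha-1+\delta\Bigr)D_\alpha(\P,\Q)=(\delta-\eta)\,D_\alpha(\P,\Q)
\]
is nonincreasing on $\bigl(0,1/(1-\delta)\bigr)$.
\end{theorem}

All divergences of order below $1/(1-\delta)$ are therefore equivalent, with constants free of $n$. Each of these constants is optimal (Proposition~\ref{prop:sharp}).

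\subsection{The best constant alternative}

Consider a model made of products $\P_\theta=P_{\theta,1}\otimes\dots\otimes P_{\theta,n}$, and a prior $\nu$. Put $\ol\P=\int\P_\theta\d\nu(\theta)$ and
\[
I=\int\KL\bigl(\P_\theta,\ol\P\bigr)\d\nu(\theta)\,,\qquad I_\alpha=\inf_\Q\int D_\alpha(\P_\theta,\Q)\d\nu(\theta)\,.
\]
These are the mutual information and the Augustin information \cite{Nak}, and $I_1=I$.

\begin{definition}
The model is $\delta$--bounded if $P_{\theta',k}\geq\delta P_{\theta,k}$ for all $\theta,\theta',k$. It has excess at most $V<\infty$ if there are measures $\Lambda_k$ with $P_{\theta,k}\leq\Lambda_k$ for all $\theta,k$ and $\sum_k\bigl(\Lambda_k(\Omega_k)-1\bigr)\leq V$. A pair $(C,b)$ is admissible in either of two cases:
\begin{itemize}
\item[(i)] the model has excess at most $V$, $C\geq0$ is arbitrary, and $b=V\e^{-C}$;
\item[(ii)] the model is $\delta$--bounded, $C=1+\ln(1/\delta)$, and $b=0$.
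\end{itemize}
\end{definition}

Under the assumption of \eqref{eq:LHV}, the excess is at most $n(a-1)$. This covers every product model on alphabets with $a$ letters. Examples of $\delta$--bounded models are densities lying between two positive constants, binary regression with probabilities away from $0$ and $1$, and the outputs of any non-interactive locally $\eps$--private mechanism (with $\delta=\e^{-\eps}$). In a $\delta$--bounded model, every mixture of members is a $\delta$--mixture for each $\P_\theta$.

\begin{proposition}\label{prop:aug}
Assume that the $\Omega_k$ are finite and that $\inf_{\theta,k,y}P_{\theta,k}(y)>0$. If $(C,b)$ is admissible, then for all $\lambda>0$ with $C\lambda<1$,
\[
(1-C\lambda)\,I_{1+\lambda}\leq I+\lambda b\,.
\]
\end{proposition}

Finiteness and positivity will not be needed in the resulting Fano inequality.

\section{How to obtain a strong Fano inequality: an example}\label{sec:example}

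The method has two steps. We reduce to Bernoulli distributions at an order $\alpha>1$, and then return to the order $1$ with Section~\ref{sec:tools}.

\begin{proposition}
Let $\P_1,\dots,\P_N$ be a $\delta$--bounded model and let $A_1,\dots,A_N$ be a partition. Then
\[
\min_i\P_i(A_i)\leq\exp\Bigl(-\delta\bigl(\sqrt{\ln N}-\sqrt I\,\bigr)_+^2\Bigr)\,.
\]
\end{proposition}

For $I\leq\frac14\ln N$ this gives $N^{-\delta/4}$, where \eqref{eq:GMS} gives about $1/4$.

\begin{proof}
Let $\Q$ be a $\delta$--mixture for $\P$. For $s\in(0,1)$, take $\alpha$ such that $\eta=s\delta$. Theorem~\ref{th:mono} gives $D_\alpha(\P,\Q)\leq\KL(\P,\Q)/(1-s)$. By Lemma~\ref{lem:DP}, every $[0,1]$--valued $Z$ then satisfies
\begin{equation}\label{eq:pair}
\E_\P[Z]\leq\Bigl(\E_\Q[Z]\,\e^{\KL(\P,\Q)/(1-s)}\Bigr)^{s\delta}.
\end{equation}
Apply this to $\P_i$, $\ol\P$ and the indicator of $A_i$, and take geometric means over $i$. The geometric mean of the $\ol\P(A_i)$ is at most $1/N$. It remains to use, for $K,L\geq0$,
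\begin{equation}\label{eq:opt}
\inf_{0<s<1}s\Bigl(\frac K{1-s}-L\Bigr)=-\bigl(\sqrt L-\sqrt K\,\bigr)_+^2\,,
\end{equation}
where the infimum is attained at $1-s=\sqrt{K/L}$ if $0<K<L$.
\end{proof}

\section{Various strong Fano inequalities, by the same two steps}\label{sec:general}

\subsection{Alternatives that may depend on the parameter}

Define
\[
\kl_\delta(p,q)=\sup_{1\leq\alpha<1/(1-\delta)}\Bigl(1-\frac\eta\delta\Bigr)d_\alpha(p,q)\,.
\]
The order $\alpha=1$ shows that $\kl_\delta\geq\kl$. For fixed $p>0$ and $q\to0$, one has $\kl(p,q)\sim p\ln(1/q)$, whereas $\kl_\delta(p,q)\sim\ln(1/q)$.

\begin{theorem}\label{th:A}
For each $\theta$, let $\P_\theta$ be a product distribution, $\Q_\theta$ a $\delta$--mixture for $\P_\theta$, and $Z_\theta$ a $[0,1]$--valued random variable. Then \eqref{eq:GMS} improves to
\begin{equation}\label{eq:A1}
\kl(\ol p,\ol q)\leq\int\kl(p_\theta,q_\theta)\d\nu(\theta)\leq\int\kl_\delta(p_\theta,q_\theta)\d\nu(\theta)\leq\ol K\,.
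\end{equation}
Moreover, if $\ol q>0$, then
\begin{align}
\wt p&\leq\exp\Bigl(-\delta\bigl(\sqrt{\ln(1/\ol q)}-\sqrt{\ol K}\,\bigr)_+^2\Bigr)\,,\label{eq:A2}\\
\ol p&\leq\nu\{\theta:K_\theta>K\}+\exp\Bigl(-\delta\bigl(\sqrt{\ln(1/\ol q)}-\sqrt K\,\bigr)_+^2\Bigr)\qquad\text{for all }K\geq0\,.\label{eq:A3}
\end{align}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:DP} and Theorem~\ref{th:mono} give $(1-\eta/\delta)\,d_\alpha(p_\theta,q_\theta)\leq K_\theta$ for every order in the supremum. This is the last inequality of \eqref{eq:A1}; the first is in \eqref{eq:GMS}.

Take logarithms in \eqref{eq:pair} and integrate over $\theta$. Since $\int\ln q_\theta\d\nu\leq\ln\ol q$, we get $\ln\wt p\leq s\delta\bigl(\ol K/(1-s)-\ln(1/\ol q)\bigr)$. Then \eqref{eq:opt} yields \eqref{eq:A2}.

By \eqref{eq:pair} and the concavity of $t\mapsto t^{s\delta}$, the integral of $p_\theta$ over $\{K_\theta\leq K\}$ is at most $(\ol q\,\e^{K/(1-s)})^{s\delta}$. Bounding $p_\theta$ by $1$ elsewhere and using \eqref{eq:opt} gives \eqref{eq:A3}.
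\end{proof}

\paragraph{Hellinger and $\chi^2$ divergences.}
Theorem~\ref{th:mono} also covers the two other divergences worked out in \cite{GMS}, since $D_{1/2}=-2\ln(1-H^2/2)$ and $D_2=\ln(1+\chi^2)$. It gives $K_\theta\leq(1+1/\delta)D_{1/2}(\P_\theta,\Q_\theta)$, so Hellinger distances suffice for \eqref{eq:A2}--\eqref{eq:A3}. For $1/2\leq\eta<\delta$, together with Lemma~\ref{lem:DP} it gives
\[
p_\theta\leq q_\theta^{\eta}\,\bigl(1+\chi^2(\P_\theta,\Q_\theta)\bigr)^{\eta(\delta-1/2)/(\delta-\eta)}\,,
\]
whereas the $\chi^2$ bound of \cite{GMS} decays like $\sqrt{q_\theta}$.

\subsection{Bounds with the mutual information}

\begin{theorem}\label{th:B}
Consider a model of product distributions on arbitrary measurable spaces, a prior $\nu$, and $[0,1]$--valued random variables with $\int Z_\theta(x)\d\nu(\theta)\leq q$ for all $x$, where $0<q\leq1$. For every admissible pair $(C,b)$,
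\begin{equation}\label{eq:B}
\ln(1/q)\leq I+2\sqrt{(CI+b)\,\ell}+(1+C)\,\ell\,.
\end{equation}
In particular, \eqref{eq:main} holds for every positive $K\geq I$, with
\[
v=1+\ln_+(V/K)\ \text{ if the excess is at most }V,\qquad v=2+\ln(1/\delta)\ \text{ if the model is $\delta$--bounded.}
\]
\end{theorem}

\begin{proof}
We work under the assumptions of Proposition~\ref{prop:aug}; Section~\ref{sec:approx} removes them. We may assume $\ell<\infty$. Every $\Q$ satisfies $\int\E_\Q[Z_\theta]\d\nu(\theta)\leq q$. Take logarithms in Lemma~\ref{lem:DP} with $\alpha=1+\lambda$, integrate, use Jensen's inequality and minimize over $\Q$. This gives
\[
\ln(1/q)\leq I_{1+\lambda}+(1+1/\lambda)\,\ell\,.
\]
For $\tau>0$, choose $1/\lambda=C+1/\tau$. Proposition~\ref{prop:aug} then reads $I_{1+\lambda}\leq I+\tau(CI+b)$, so
\[
\ln(1/q)\leq I+\tau(CI+b)+\ell/\tau+(1+C)\,\ell\,.
\]
Optimizing over $\tau$ proves \eqref{eq:B}.

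In case (i), take $C=\ln_+(V/K)$. In both cases we then have $v=1+C$ and $CI+b\leq vK$. Hence $\ln(1/q)\leq(\sqrt K+\sqrt{v\ell})^2$, which is \eqref{eq:main}.
\end{proof}

\subsection{Comments on the bounds}

For a partition, the pair $(C,b)=(0,V)$ in \eqref{eq:B} is exactly \eqref{eq:LHV}. One always has $I\leq\sum_k\ln\Lambda_k(\Omega_k)\leq V$, so for $I>0$ we may take $C=\ln(V/I)$ instead. Under the same assumption as \eqref{eq:LHV}, we obtain
\begin{equation}\label{eq:better}
\ln N\leq I+2\sqrt{I\ln(\e V/I)\,\ell}+\ln(\e V/I)\,\ell\,.
\end{equation}
Both $n$ and $a$ now enter only through a logarithm. Suppose for instance that $I\leq(1-\gamma)\ln N$ for a fixed $\gamma\in(0,1)$. Taking $K=(1-\gamma)\ln N$ in Theorem~\ref{th:B} shows that $\min_i\P_i(A_i)\to0$ whenever $\ln N/\ln(\e na)\to\infty$.

Unlike \eqref{eq:GMS}, our theorems need independence. They also bound $\wt p$ rather than $\ol p$, except for \eqref{eq:A3}; this is enough for minimax statements. Appendix~\ref{sec:needed} shows that neither restriction can be dropped.

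\section{Main applications}\label{sec:appl}

\subsection{Exponential bounds on posterior concentration}

Let $B_\theta$ be the ball of center $\theta$ and a fixed radius, for a measurable pseudo-metric on $\Theta$. Let $\Pi(\,\cdot\mid X)$ be the posterior distribution for a prior $\pi$ in a product model, and put $\P_\pi=\int\P_\theta\d\pi(\theta)$.

\begin{proposition}
\emph{(a)} Let $\nu$ satisfy $\nu(B_\theta)\leq q$ for all $\theta$, and let $K$ and $v$ be as in Theorem~\ref{th:B}. For every prior $\pi$,
\[
\inf_\theta\E_{\P_\theta}\bigl[\Pi(B_\theta\mid X)\bigr]\leq\exp\Bigl(-\bigl(\sqrt{\ln(1/q)}-\sqrt K\,\bigr)_+^2\big/v\Bigr)\,.
\]
\emph{(b)} In a $\delta$--bounded model, for every $\theta$ and every measurable $B$ with $\pi(B)>0$,
\[
\E_{\P_\theta}\bigl[\Pi(B\mid X)\bigr]\leq\exp\Bigl(-\delta\bigl(\sqrt{\ln(1/\pi(B))}-\sqrt{\KL(\P_\theta,\P_\pi)}\,\bigr)_+^2\Bigr)\,.
\]
\end{proposition}

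\begin{proof}
For (a), apply Theorem~\ref{th:B} to $Z_\theta=\Pi(B_\theta\mid X)$. Indeed, Tonelli's theorem gives $\int Z_\theta\d\nu(\theta)=\int\nu(B_{\theta'})\,\Pi(\mathrm d\theta'\mid X)\leq q$. For (b), apply \eqref{eq:pair} and \eqref{eq:opt} to $Z=\Pi(B\mid X)$ and $\Q=\P_\pi$, for which $\E_\Q[Z]=\pi(B)$.
\end{proof}

When $K=\frac14\ln(1/q)$, the argument of \cite[Section~5.1]{GMS} bounds the posterior mass by a constant. Part (a) gives $q^{1/(4v)}$ from the same two estimates.

\subsection{A sharp threshold for list decoding}

A list rule of size $M$ maps the observations to a subset of $\{1,\dots,N\}$ with at most $M$ elements. It succeeds if the subset contains the true index. Suppose that $\KL(\P_i,\ol\P)=I$ for all $i$. By symmetry this holds, for example, for a linear code on a binary symmetric channel. The size needed is then determined by the conditional entropy $\ln N-I$, within a window that does not involve $n$.

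\begin{proposition}
Assume in addition that the model is $\delta$--bounded, and let $t>0$. Every list rule with average success probability at least $\e^{-t}$ has
\[
\ln M\geq\ln N-I-2\sqrt{It/\delta}-t/\delta\,.
\]
Some list rule with $\ln M\leq\ln N-I+2\sqrt{It/\delta}+t$ succeeds with probability at least $1-\e^{-t}$ under every $\P_i$.
\end{proposition}

\begin{proof}
Let $Z_i$ indicate that $i$ is listed, and let $\Q_i=\ol\P$, so that $\ol q\leq M/N$. The first claim is \eqref{eq:A3} with $K=I$. For the second, list the indices with $\ln(\mathrm d\P_i/\mathrm d\ol\P)\geq z$, where $z=I-2\sqrt{It/\delta}-t$. The $N$ densities sum to $N$, so at most $N\e^{-z}$ indices are listed. Proposition~\ref{prop:bern} below bounds the probability of failure.
\end{proof}

\section{Further applications, with one pair of distributions}\label{sec:one}

In this section $\Q$ is a $\delta$--mixture for $\P$, and $K=\KL(\P,\Q)$. The log-likelihood ratio $Y=\ln(\mathrm d\P/\mathrm d\Q)$ need not be a sum of independent terms, but it satisfies a Bernstein inequality.

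\begin{proposition}\label{prop:bern}
For $-1<\lambda<\delta/(1-\delta)$,
\[
\ln\E_\P\bigl[\e^{\lambda(Y-K)}\bigr]\leq\frac{\lambda^2K}{\delta-(1-\delta)\lambda}\,.
\]
Hence $\operatorname{Var}_\P(Y)\leq2K/\delta$, and for all $t>0$,
\[
\P\Bigl(Y>K+2\sqrt{Kt/\delta}+\tfrac{1-\delta}\delta\,t\Bigr)\leq\e^{-t}\,,\qquad\P\Bigl(Y<K-2\sqrt{Kt/\delta}-t\Bigr)\leq\e^{-t}\,.
\]
\end{proposition}

\begin{proof}
For either sign of $\lambda$, Theorem~\ref{th:mono} at the orders $1$ and $1+\lambda$ gives
\[
\ln\E_\P\bigl[\e^{\lambda Y}\bigr]=\lambda D_{1+\lambda}(\P,\Q)\leq\frac{\lambda(1+\lambda)\,\delta K}{\delta-(1-\delta)\lambda}\,.
\]
Subtracting $\lambda K$ proves the first claim, and letting $\lambda\to0$ bounds the variance. The tails follow from Chernoff's method and the identity $\inf_{0<\lambda<1/c}\{w\lambda/(1-c\lambda)+t/\lambda\}=2\sqrt{wt}+ct$. We use it with $w=K/\delta$, taking $c=(1-\delta)/\delta$ for the upper tail and $c=1$ for the lower tail.
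\end{proof}

The Bretagnolle-Huber inequality, in the form of \cite[Section~8.3]{GMS}, bounds the sum of the two errors of any test from below by $\e^{-1/\e}\e^{-K}$. Here it has a converse.

\begin{proposition}
We have $\displaystyle\inf_A\bigl\{\P(A^c)+\Q(A)\bigr\}\leq\exp\bigl(-\delta K/(1+\sqrt\delta)^2\bigr)$.
\end{proposition}

\begin{proof}
The infimum equals $\E_\Q[\min\{1,\mathrm d\P/\mathrm d\Q\}]$, which is at most $\e^{-(1-\alpha)D_\alpha(\P,\Q)}$ for $\alpha<1$. Theorem~\ref{th:mono} gives $D_\alpha(\P,\Q)\geq\delta K/(\delta-\eta)$. Take $\alpha=1/(1+\sqrt\delta)$.
\end{proof}

\section{References and comparison with earlier work}\label{sec:lit}

\paragraph{What is new.}
To our knowledge, Theorem~\ref{th:mono}, Proposition~\ref{prop:aug} for $C>0$, the Fano inequalities that follow from them, and their optimality are new. The key step for Theorem~\ref{th:mono} is an exact entropy formula on product spaces (Lemma~\ref{lem:ent}), together with the convexity of its integrand (Lemma~\ref{lem:J}).

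\paragraph{The reduction to Bernoulli distributions (not new).}
Arbitrary random variables and varying alternatives come from \cite{GMS}, as does the use of posterior masses as the $Z_\theta$. Later versions for interactive problems \cite{CFH,BOS} also rest on data processing, and their Kullback-Leibler forms are weak converses. Birg\'e's lemma \cite{Bir} bounds $\min_i\P_i(A_i)$, but never by less than $0.63$.

\paragraph{Strong converses with stronger divergences (not new).}
Lemma~\ref{lem:DP} with $\alpha>1$ is a standard route to strong converses. For statistical versions, see Venkataramanan and Johnson \cite{VJ}, Esposito, Vandenbroucque and Gastpar \cite{EVG}, and the recent framework of Esposito \cite{Esp}. Those bounds take as input a R\'enyi divergence, a Sibson information or another tail-sensitive quantity. Such quantities are easy to compute against a product alternative. Our contribution is to control R\'enyi divergences against mixtures, and against the best alternative, by Kullback-Leibler divergences.

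\paragraph{Strong converses with the mutual information.}
These originate in the blowing-up method of Ahlswede, G\'acs and K\"orner \cite{AGK}. Polyanskiy and Verd\'u \cite{PV} obtained a second-order term of order $\sqrt n$ for discrete channels without zeros, by bounding the variance of $\ln(\mathrm d\P_i/\mathrm d\ol\P)$ by $O(n)$; compare Proposition~\ref{prop:bern}. The closest work to Theorem~\ref{th:B} is \cite{LHV}, which proves \eqref{eq:LHV} by reverse hypercontractivity. We take the geometric-mean criterion from there, as well as the observation that the arithmetic mean cannot replace it.

Our proof is different. It uses the known fixed-point property of the Augustin mean \cite{Nak} and Han's inequality. Its differential inequality is in the style of the entropy method for self-bounding functions \cite[Chapter~6]{BLM}.

\paragraph{The Gaussian analogue of Theorem~\ref{th:mono} (not new).}
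W.-K.~Chen \cite{Che} proved that $t\mapsto t^{-1}\ln\E[\e^{tF(G)}]$ is convex when $G$ is a Gaussian vector and $F$ is convex with finite exponential moments. Let $\P$ be Gaussian, let $\Q$ be a compactly supported mixture of its translates, and take $F=\ln(\mathrm d\Q/\mathrm d\P)$. It follows that $D_\alpha(\P,\Q)/\alpha$ is nonincreasing, so \eqref{eq:A2}--\eqref{eq:A3} hold with $\delta=1$ for such pairs. This fact suggested Theorem~\ref{th:mono}, and Lemma~\ref{lem:ent} plays the role of F\"ollmer's Gaussian entropy formula \cite{Leh}.

Liu and Xie \cite{LX} use Chen's theorem to compare moments of partition functions, and they raise the question of non-Gaussian disorder. For independent mean-one weights bounded below by $\delta$, a normalized polymer partition function is the density of a $\delta$--mixture. Theorem~\ref{th:mono} therefore compares its moments of orders in $(-\delta/(1-\delta),1)$. Lee and Ma \cite{LM} compare divergences between two Gaussian mixtures, with constants depending on the radius of the mixing distributions.

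\paragraph{On the applications.}
That sets of very small prior mass receive little posterior mass is a classical tool for lower bounds; see \cite{Cas}. H\k{a}z{\l}a \cite{Haz} relates list sizes to entropy on the binary symmetric channel, up to factors $\e^{o(n)}$.

\section{Proofs of the comparisons stated in Section~\ref{sec:tools}}\label{sec:proofs}

Let $\P,\Q$ be positive distributions on a finite set, let $\alpha\neq1$, and put $R=\P^\alpha\Q^{1-\alpha}\e^{-\psi(\alpha)}$, where $\psi(\alpha)=(\alpha-1)D_\alpha(\P,\Q)$. Then $\KL(R,\Q)=\alpha\psi'-\psi$ and $\KL(R,\P)=(\alpha-1)\psi'-\psi$. This gives two standard identities:
\begin{equation}\label{eq:tilt}
\KL(R,\Q)=D_\alpha(\P,\Q)+\frac{\KL(R,\P)}\eta\,,\qquad\frac{\partial}{\partial\alpha}D_\alpha(\P,\Q)=\frac{\KL(R,\P)}{(\alpha-1)^2}\,.
\end{equation}

\subsection{An entropy formula on finite product spaces}

In this subsection all sets are finite and all measures have positive weights. For a probability distribution $m$, a real function $g$ and $\eta\neq0$, let
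\[
H_{\eta,m}(g)=\int_0^\infty\frac{\e^{\eta t}}\eta\ln\Bigl(\sum_ym(y)\,\e^{\eta(g(y)-t)_+}\Bigr)\d t\,.
\]
For any finite measure $m$ and any function $w\geq0$, let
\[
J_m(w)=\int_1^\infty\ln\Bigl(1+\sum_ym(y)\bigl(w(y)/z-1\bigr)_+\Bigr)\d z\,.
\]
Both integrands are nonnegative and vanish for large arguments. When $m$ is a probability distribution, the substitution $z=\e^t$ gives $H_{1,m}(g)=J_m(\e^g)$.

\begin{lemma}\label{lem:ent}
Let $m=m_1\otimes\dots\otimes m_n$ be a product distribution, $F$ a positive function and $\eta\neq0$. Let $X$ have the distribution $R$ proportional to $F^\eta m$, and put
\[
W_k(y)=\frac{F(X_1,\dots,X_{k-1},y,X_{k+1},\dots,X_n)}{F(X)}\,,\qquad y\in\Omega_k\,.
\]
Then, with conditional expectations taken separately for each $y$,
\[
\KL(R,m)=\eta^2\sum_{k=1}^n\E\Bigl[H_{\eta,m_k}\Bigl(\tfrac1\eta\ln\E\bigl[W_k^\eta\bigm|X_{\leq k}\bigr]\Bigr)\Bigr]\,.
\]
\end{lemma}

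\begin{proof}
First let $n=1$ and $g=\ln F$. Put $g_t=\max\{g,t\}$ and
\[
A(t)=\sum_ym(y)\,\e^{\eta g_t(y)}\,,\qquad B(t)=\sum_ym(y)\,\eta g_t(y)\,\e^{\eta g_t(y)}-A(t)\ln A(t)\,.
\]
The function $B$ is continuous. It vanishes for $t\geq\max g$. For $t\leq\min g$ it equals $A_0\KL(R,m)$, where $A_0=\sum_ym(y)\e^{\eta g(y)}$. Away from the values of $g$, we have $A'(t)=\eta\,\e^{\eta t}m\{g\leq t\}$, and so
\[
B'(t)=-\eta\,\e^{\eta t}\,m\{g\leq t\}\,\ln\bigl(\e^{-\eta t}A(t)\bigr)\,.
\]
Integrating, and noting that $\e^{-\eta t}A(t)=\sum_ym(y)\e^{\eta(g(y)-t)_+}$, we find
\[
A_0\KL(R,m)=\sum_xm(x)\int_{g(x)}^\infty\eta\,\e^{\eta t}\ln\bigl(\e^{-\eta t}A(t)\bigr)\d t=\eta^2\sum_xm(x)\,\e^{\eta g(x)}H_{\eta,m}\bigl(g-g(x)\bigr)\,.
\]
This is the claim for $n=1$.

In general, the law of $X_k$ given $X_{<k}$ is proportional to $a_km_k$, where
\[
a_k(y)=\sum_{x_{>k}}F(X_{<k},y,x_{>k})^\eta\prod_{j>k}m_j(x_j)\,.
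\]
Given $X_{\leq k}$, the value $x_{>k}$ has probability $F(X_{\leq k},x_{>k})^\eta\prod_{j>k}m_j(x_j)/a_k(X_k)$. Therefore
\[
\E\bigl[W_k(y)^\eta\bigm|X_{\leq k}\bigr]=a_k(y)/a_k(X_k)\,.
\]
Now expand $\KL(R,m)$ by the chain rule, and apply the case $n=1$ to the $k$--th term with $g=\eta^{-1}\ln a_k$.
\end{proof}

\begin{lemma}\label{lem:J}
\emph{(a)} The quantity $J_m(w)$ is nondecreasing in $m$ and in $w$, and it is convex in $w$.

\emph{(b)} If $m$ is a probability distribution and $0\neq\eta\leq\delta$, then $\delta H_{\eta,m}(g)\leq J_{\delta m}(\e^g)$.
\end{lemma}

\begin{proof}
(a) Monotonicity is clear. Let the $\xi_y$ be independent standard exponential variables. For $s>0$ put
\[
M_s(w)=\max_y\frac{w(y)}{1+\xi_y/(s\,m(y))}\,,
\]
which is a convex function of $w$. The event $\{M_s(w)\leq z\}$ has probability $\exp\bigl(-s\sum_ym(y)(w(y)/z-1)_+\bigr)$. Frullani's formula $\ln(1+c)=\int_0^\infty(1-\e^{-sc})\,\e^{-s}s^{-1}\d s$ and Tonelli's theorem give
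\[
J_m(w)=\int_0^\infty\E\bigl[(M_s(w)-1)_+\bigr]\,\frac{\e^{-s}}s\d s\,.
\]
The right-hand side is convex in $w$.

(b) Fix $t\geq0$ and put $f=(g-t)_+$. By the monotonicity of power means and the inequality $\e^{\delta f}\leq1+\delta(\e^f-1)$,
\[
0\leq\frac\delta\eta\ln\sum_ym(y)\e^{\eta f(y)}\leq\ln\sum_ym(y)\e^{\delta f(y)}\leq\ln\Bigl(1+\sum_y\delta m(y)\bigl(\e^{g(y)-t}-1\bigr)_+\Bigr)\,.
\]
Multiply by $\e^{\eta t}\leq\e^t$, integrate over $t$, and substitute $z=\e^t$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:mono}}

\paragraph{Step 1: reduction to finite sets and positive weights.}
The density $h=\mathrm d\P/\mathrm d\Q\leq\delta^{-n}$ is measurable for a product of countably generated $\sigma$--fields. Generate each of them by a refining sequence of finite partitions. Quantizing the coordinates preserves the $\delta$--mixture property. The densities of the quantized pairs form a bounded $\Q$--martingale converging to $h$, so each $D_\alpha$ converges. We may thus take the $\Omega_k$ finite.

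Next, mix each $P_k$ and each $Q_{u,k}$ with the uniform distribution, giving it weight $\eps$. This preserves $Q_{u,k}\geq\delta P_k$. The densities stay below $\delta^{-n}$, so each $D_\alpha$ converges as $\eps\to0$. We may thus assume that all weights are bounded away from $0$.

\paragraph{Step 2: reduction to an entropy inequality.}
Fix $\alpha\neq1$ with $\eta<\delta$, and let $R$ be as in \eqref{eq:tilt}. Since $\mathrm d\eta/\mathrm d\alpha=\alpha^{-2}$,
\[
\alpha^2\frac{\partial}{\partial\alpha}\bigl((\delta-\eta)D_\alpha\bigr)=-D_\alpha+\frac{\delta-\eta}{\eta^2}\KL(R,\P)=\frac\delta{\eta^2}\KL(R,\P)-\KL(R,\Q)\,.
\]
As $D_\alpha$ is continuous at $\alpha=1$, it suffices to show that the right-hand side is nonpositive. Put $F=(\P/\Q)^\alpha$. Then $R$ is proportional both to $F^\eta\,\P$ and to $F\,\Q$. Let $(U,X)$ have density $F(x)/\E_\Q[F]$ with respect to $\mu(\mathrm du)\,\Q_u(\mathrm dx)$. Then $X$ has law $R$, and its conditional law $R_U$ given $U$ is proportional to $F\,\Q_U$. Define $W_k$ as in Lemma~\ref{lem:ent}.

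\paragraph{Step 3: two uses of the entropy formula.}
Since $\eta<1$, we have $\eta^{-1}\ln\E[W_k^\eta\mid X_{\leq k}]\leq\ln\E[W_k\mid X_{\leq k}]$. Lemma~\ref{lem:ent} for $\P$ with exponent $\eta$, followed by Lemma~\ref{lem:J}(b) and the monotonicity in $w$, gives
\begin{equation}\label{eq:up}
\frac\delta{\eta^2}\KL(R,\P)\leq\sum_k\E\Bigl[J_{\delta P_k}\bigl(\E[W_k\mid X_{\leq k}]\bigr)\Bigr]\,.
\end{equation}
On the other hand, $\KL(R,\Q)=\E\bigl[\ln(F(X)/\E_\Q[F])\bigr]$ is also the divergence between the law of $(U,X)$ and $\mu(\mathrm du)\Q_u(\mathrm dx)$. By the chain rule it is at least $\E[\KL(R_U,\Q_U)]$. Apply Lemma~\ref{lem:ent} conditionally on $U$, to the product $\Q_U$ with exponent $1$. Since $Q_{U,k}\geq\delta P_k$,
\[
\KL(R,\Q)\geq\sum_k\E\Bigl[J_{Q_{U,k}}\bigl(\E[W_k\mid U,X_{\leq k}]\bigr)\Bigr]\geq\sum_k\E\Bigl[J_{\delta P_k}\bigl(\E[W_k\mid U,X_{\leq k}]\bigr)\Bigr]\,.
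\]
The function $J_{\delta P_k}$ is convex and does not depend on $U$. By Jensen's inequality given $X_{\leq k}$, the last sum is at least the right-hand side of \eqref{eq:up}. \qed

\subsection{Proof of Proposition~\ref{prop:aug}}

\paragraph{Step 1: the optimal alternative.}
For $\alpha\geq1$ we have $\int D_\alpha(\P_\theta,\Q)\d\nu\geq\KL(\ol\P,\Q)$, and the uniform distribution shows that $I_\alpha\leq\ln|\Omega|$. The infimum defining $I_\alpha$ may thus be restricted to $\{\Q:\KL(\ol\P,\Q)\leq\ln|\Omega|\}$, a compact set of positive distributions. It is therefore attained, and $\alpha\mapsto I_\alpha$ is continuous on $[1,\infty)$.

Fix $\alpha=1+\lambda$ with $\lambda>0$ and $C\lambda<1$, and note that $\lambda=\alpha\eta$. Let $\Q$ be a minimizer, and let $R_\theta$ be the distribution proportional to $\P_\theta^\alpha\Q^{1-\alpha}$. The partial derivative of $D_\alpha(\P_\theta,\Q)$ in $\Q(x)$ is $-R_\theta(x)/\Q(x)$. The first-order condition thus says that $\int R_\theta(x)\d\nu(\theta)/\Q(x)$ is constant in $x$, that is,
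\begin{equation}\label{eq:fix}
\int R_\theta\d\nu(\theta)=\Q\,.
\end{equation}
From now on, $\theta$ has law $\nu$ and $X$ has law $R_\theta$ given $\theta$. Put
\[
K_P=\E\bigl[\KL(R_\theta,\P_\theta)\bigr]\,,\qquad K_Q=\E\bigl[\KL(R_\theta,\Q)\bigr]\,.
\]
By \eqref{eq:tilt}, $K_Q=I_\alpha+K_P/\eta$. Using the same $\Q$ at larger orders, \eqref{eq:tilt} also shows that the upper right derivative of $\alpha\mapsto I_\alpha$ is at most $K_P/\lambda^2$.

\paragraph{Step 2: reduction to one coordinate.}
Let $X_{-k}$ be $X$ without its $k$--th coordinate, and put
\[
S_P=\sum_k\E\Bigl[\KL\bigl(R_\theta(\,\cdot\mid X_{-k}),P_{\theta,k}\bigr)\Bigr]\,,\qquad S_Q=\sum_k\E\Bigl[\KL\bigl(R_\theta(\,\cdot\mid X_{-k}),\Q(\,\cdot\mid X_{-k})\bigr)\Bigr]\,.
\]
Han's inequality for the Shannon entropy $\mathrm H$ states that $\sum_k\mathrm H(X_k\mid X_{-k})\leq\mathrm H(X)$. Applied conditionally on $\theta$, it gives $K_P\leq S_P$. By \eqref{eq:fix}, $X$ has law $\Q$, so the unconditional inequality gives
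\begin{equation}\label{eq:han}
S_Q-S_P=\E[\ln\P_\theta(X)]+\sum_k\mathrm H(X_k\mid X_{-k})\leq\E[\ln\P_\theta(X)]+\mathrm H(X)=K_Q-K_P\,.
\end{equation}

\paragraph{Step 3: the estimate for one coordinate.}
We claim that
\begin{equation}\label{eq:local}
S_P\leq\eta\lambda C\,S_Q+\lambda^2b\,.
\end{equation}
Fix $k$ and a value of $X_{-k}$. Let $\nu'$ be the conditional law of $\theta$, and put
\[
r_\theta=R_\theta(\,\cdot\mid X_{-k})\,,\qquad r=\Q(\,\cdot\mid X_{-k})\,,\qquad h_\theta=r_\theta/r\,.
\]
By \eqref{eq:fix}, $\int h_\theta(y)\d\nu'(\theta)=1$ for every $y$. Since $\P_\theta$ is a product,
\begin{equation}\label{eq:h}
h_\theta=(P_{\theta,k}/r)^\alpha/z_\theta\,,\qquad\text{where}\quad z_\theta=\E_r\bigl[(P_{\theta,k}/r)^\alpha\bigr]\geq1\,.
\end{equation}
In particular, $P_{\theta,k}$ is proportional to $r_\theta h_\theta^{-\eta}$.

The function $\zeta(t)=\e^{-t}-1+t$ satisfies $\zeta(\eta t)\leq\eta^2(1+t_+/2)\,\zeta(t)$. For $t\leq0$, this follows from the power series, as $0<\eta<1$. For $t\geq0$, it follows from $\zeta(\eta t)\leq\eta^2t^2/2$ and $\zeta(t)\geq t^2/(2+t)$; the latter is equivalent to $\tanh(t/2)\leq t/2$. Put $\varphi(h)=h\,\zeta(\ln h)=h\ln h-h+1$. Using $\ln x\leq x-1$,
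\begin{align}
\KL(r_\theta,P_{\theta,k})&=\eta\,\E_{r_\theta}[\ln h_\theta]+\ln\E_{r_\theta}\bigl[h_\theta^{-\eta}\bigr]\leq\E_{r_\theta}\bigl[\zeta(\eta\ln h_\theta)\bigr]\nonumber\\
&\leq\eta^2\,\E_r\Bigl[\bigl(1+\tfrac12\ln_+h_\theta\bigr)\varphi(h_\theta)\Bigr]\,.\label{eq:one}
\end{align}
Note also that $\E_r[\varphi(h_\theta)]=\KL(r_\theta,r)$.

\emph{Case (i).} Put $\sigma=\ln(\Lambda_k/r)$. By \eqref{eq:h}, $h_\theta\leq\e^{\alpha\sigma}$. Since $h_\theta(y)$ has mean $1$ under $\nu'$, we get $\sigma\geq0$ and
\[
0\leq\iota:=\int\varphi(h_\theta)\d\nu'=\int h_\theta\ln h_\theta\d\nu'\leq\alpha\sigma\,.
\]
We use $(1+t)_+\leq\e^t$ and $\sigma\e^{\sigma/2}\leq\e^\sigma-1$. At each point $y$,
\begin{align*}
\int\bigl(1+\tfrac12\ln_+h_\theta\bigr)\varphi(h_\theta)\d\nu'\leq\alpha(1+\sigma/2)\,\iota
&\leq\alpha C\iota+\alpha^2\sigma\,(1+\sigma/2-C)_+\\
&\leq\alpha C\iota+\alpha^2\e^{-C}(\e^\sigma-1)\,.
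\end{align*}
Now $\E_r[\e^\sigma-1]=\Lambda_k(\Omega_k)-1$, so \eqref{eq:one} gives
\[
\int\KL(r_\theta,P_{\theta,k})\d\nu'\leq\eta\lambda C\int\KL(r_\theta,r)\d\nu'+\lambda^2\e^{-C}\bigl(\Lambda_k(\Omega_k)-1\bigr)\,.
\]
Averaging over $X_{-k}$ and summing over $k$ proves \eqref{eq:local}.

\emph{Case (ii).} By \eqref{eq:h}, $r_\theta/r_{\theta'}$ is proportional to $(P_{\theta,k}/P_{\theta',k})^\alpha$. Its maximum is thus at most $\delta^{-2\alpha}$ times its minimum, and its minimum is at most $1$. So $r_\theta\leq\delta^{-2\alpha}r_{\theta'}$, and integrating over $\theta'$ gives $h_\theta\leq\delta^{-2\alpha}$. Hence $1+\frac12\ln_+h_\theta\leq\alpha C$, and \eqref{eq:one} yields \eqref{eq:local} with $b=0$.

\paragraph{Step 4: conclusion.}
Put $c=\eta\lambda C\in[0,1)$. From $K_P\leq S_P$, \eqref{eq:local} and \eqref{eq:han},
\[
K_P\leq(1-c)S_P+cK_P\leq c(S_Q-S_P)+\lambda^2b+cK_P\leq cK_Q+\lambda^2b\,.
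\]
Substitute $K_Q=I_\alpha+K_P/\eta$ and use $\eta\leq\lambda$. We obtain
\[
(1-C\lambda)\,K_P/\lambda^2\leq CI_\alpha+b\,.
\]
By Step 1, the continuous function $\lambda\mapsto(1-C\lambda)I_{1+\lambda}-\lambda b$ has a nonpositive upper right derivative at each $\lambda>0$ with $C\lambda<1$. It is therefore nonincreasing, and its value at $0$ is $I$. \qed

\subsection{Theorem~\ref{th:B} on general spaces}\label{sec:approx}

The right-hand side of \eqref{eq:B} is nondecreasing in $I$ and $\ell$. Replacing $Z_\theta$ by $\max\{Z_\theta,\eps\}$ changes $q$ into $q+\eps$ and does not increase $\ell$. As we can let $\eps\to0$ at the end, we may assume $Z_\theta\geq\eps$.

In both admissible cases, finite measures $\Lambda_k\geq P_{\theta,k}$ exist; in case (ii), take $P_{\theta_0,k}/\delta$ for any $\theta_0$. Let $\Lambda$ be their normalized product. By joint measurability, all the $Z_\theta$ are measurable for one product of countably generated $\sigma$--fields. Generate it by refining finite product partitions $\mathcal F_j$, and put $Z_\theta^j=\E_\Lambda[Z_\theta\mid\mathcal F_j]$, with the value $\eps$ on null cells.

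These variables lie in $[\eps,1]$ and satisfy $\int Z^j_\theta\d\nu\leq q$. They converge to $Z_\theta$ in $L^1(\Lambda)$, hence in $L^1(\P_\theta)$. The corresponding values of $\ell$ then converge, by bounded convergence. Quantization preserves admissibility and does not increase $I$, so it suffices to treat finite sets.

Finally, mix each $P_{\theta,k}$ and each $\Lambda_k$ with the uniform distribution, giving it weight $\eps'$. Admissibility is preserved, $I$ does not increase by data processing, and $\ell$ converges as $\eps'\to0$. The assumptions of Proposition~\ref{prop:aug} now hold. \qed

\begin{thebibliography}{99}\small
\bibitem{AGK} R.~Ahlswede, P.~G\'acs and J.~K\"orner. Bounds on conditional probabilities with applications in multi-user communication. \emph{Z. Wahrsch. verw. Gebiete} 34, 1976.
\bibitem{Bir} L.~Birg\'e. A new lower bound for multiple hypothesis testing. \emph{IEEE Trans. Inform. Theory} 51, 2005.
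\bibitem{BOS} R.~Bongole, T.~J.~Oechtering and M.~Skoglund. Generalizing the Fano inequality further. arXiv:2601.12027.
\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{Cas} I.~Castillo. Lower bounds for posterior rates with Gaussian process priors. \emph{Electron. J. Statist.} 2, 2008.
\bibitem{CFH} F.~Chen, D.~J.~Foster, Y.~Han, J.~Qian, A.~Rakhlin and Y.~Xu. Assouad, Fano, and Le Cam with interaction. \emph{NeurIPS}, 2024.
\bibitem{Che} W.-K.~Chen. A Gaussian convexity for logarithmic moment generating functions with applications in spin glasses. arXiv:2311.08351.
\bibitem{CGZ} X.~Chen, A.~Guntuboyina and Y.~Zhang. On Bayes risk lower bounds. \emph{J. Mach. Learn. Res.} 17, 2016.
\bibitem{EH} T.~van Erven and P.~Harremo\"es. R\'enyi divergence and Kullback-Leibler divergence. \emph{IEEE Trans. Inform. Theory} 60, 2014.
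\bibitem{Esp} A.~R.~Esposito. Minimax quantile bounds via information measures. arXiv:2608.20857.
\bibitem{EVG} A.~R.~Esposito, A.~Vandenbroucque and M.~Gastpar. Lower bounds on the Bayesian risk via information measures. \emph{J. Mach. Learn. Res.} 25, 2024.
\bibitem{GMS} S.~Gerchinovitz, P.~M\'enard and G.~Stoltz. Fano's inequality for random variables. \emph{Statist. Sci.} 35(2):178--201, 2020. Numbering as in arXiv:1702.05985.
\bibitem{Gus} A.~A.~Gushchin. On Fano's lemma and similar inequalities for the minimax risk. \emph{Theory Probab. Math. Statist.} 67, 2003.
\bibitem{HV} T.~S.~Han and S.~Verd\'u. Generalizing the Fano inequality. \emph{IEEE Trans. Inform. Theory} 40, 1994.
\bibitem{Haz} J.~H\k{a}z{\l}a. Optimal list decoding from noisy entropy inequality. arXiv:2212.01443.
\bibitem{LM} J.~Lee and C.~Ma. Dimension-free comparison inequalities between $f$-divergences for Gaussian location mixtures. arXiv:2610.25070.
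\bibitem{Leh} J.~Lehec. Representation formula for the entropy and functional inequalities. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 49, 2013.
\bibitem{LHV} J.~Liu, R.~van Handel and S.~Verd\'u. Second-order converses via reverse hypercontractivity. arXiv:1812.10129.
\bibitem{LX} Z.~Liu and Z.~Xie. Moments comparison inequalities for critical 2d stochastic heat flow, polymers and GMC. arXiv:2609.12820.
\bibitem{Nak} B.~Nakibo\u{g}lu. The Augustin capacity and center. arXiv:1803.07937.
\bibitem{PV} Y.~Polyanskiy and S.~Verd\'u. Empirical distribution of good channel codes with nonvanishing error probability. \emph{IEEE Trans. Inform. Theory} 60, 2014.
\bibitem{Sha} A.~Shamir. How to share a secret. \emph{Comm. ACM} 22, 1979.
\bibitem{VJ} R.~Venkataramanan and O.~Johnson. A strong converse bound for multiple hypothesis testing, with applications to high-dimensional estimation. \emph{Electron. J. Statist.} 12(1):1126--1149, 2018.
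\end{thebibliography}

\appendix
\section{On the sharpness of the inequalities}\label{sec:sharp}

\subsection{The constants of Theorems~\ref{th:mono} and~\ref{th:A}}

\begin{proposition}\label{prop:sharp}
Fix $\delta$. There are product distributions $\P_m$, $\delta$--mixtures $\Q_m$ for them, and numbers $\kappa_m\to\infty$ such that
\[
(\delta-\eta)\,D_\alpha(\P_m,\Q_m)\sim\kappa_m\qquad\text{for all }0<\alpha<1/(1-\delta)\,.
\]
Moreover, for each $x>0$ there are events $A_m$ with
\[
\ln\bigl(1/\P_m(A_m)\bigr)\sim x^2\kappa_m\,,\qquad\ln\bigl(1/\Q_m(A_m)\bigr)\sim(1+x)^2\kappa_m/\delta\,.
\]
\end{proposition}

In particular $\KL(\P_m,\Q_m)\sim\kappa_m/\delta$. The exponent in \eqref{eq:A2} is thus asymptotically exact for every $\delta$ and every value in $(0,1)$ of the ratio $\ol K/\ln(1/\ol q)$.

\begin{proof}
The construction uses polynomial secret sharing \cite{Sha} on the circle $\T=\mathbb R/\mathbb Z$. For large $m$, put
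\[
w=m^{3/5}\,,\qquad t=\lfloor(1-\delta)m-w\rfloor\,,\qquad\kappa_m=w^2/(2m)\,,
\]
and let $n\geq2m$ be chosen below. Let $\Omega_k=\T\cup\{*\}$. For $u\in\T^t$, put $u(k)=\sum_{i=0}^{t-1}k^iu_i$. With $\Delta$ denoting Dirac masses, define
\[
P_k=\frac mn\,\mathrm{Leb}+\Bigl(1-\frac mn\Bigr)\Delta_*\,,\qquad Q_{u,k}=\delta P_k+\frac tn\,\Delta_{u(k)}+\Bigl(1-\delta-\frac tn\Bigr)\Delta_*\,,
\]
and let $\mu$ be uniform on $\T^t$. Under $\Q_m$, each coordinate is planted (equal to $u(k)$) with probability $t/n$, is a fresh uniform point with probability $\delta m/n$, and equals $*$ otherwise. Let $N_1$ and $N_2$ count the planted and the fresh coordinates.

Any $t$ of the values $u(k)$ are independent and uniform. Indeed, a nonsingular integer Vandermonde matrix defines a surjective endomorphism of $\T^t$, which preserves the Haar measure. Any $t+1$ of the values lie in a Lebesgue-null set, the smooth image of $\T^t$. Let $E$ be the event that some $t+1$ coordinates lie in the corresponding null set. Then $\P_m(E)=0$, and under $\Q_m$ the event $E$ coincides almost surely with $\{N_1>t\}$.

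Let $E_j$ be the event that $E$ fails and that exactly $j$ coordinates differ from $*$. Given $E_j$, under both distributions, these coordinates have uniform positions and independent uniform values. Put
\[
p_j=\P_m(E_j)\,,\qquad q_j=\Q_m(E_j)=\Pr(N_1\leq t,\ N_1+N_2=j)\,.
\]
Then $\e^{(\alpha-1)D_\alpha}=\sum_jp_j^\alpha q_j^{1-\alpha}$. Keeping a single term shows that
\begin{equation}\label{eq:term}
D_\alpha\geq\ln(1/q_j)-\eta^{-1}\ln(1/p_j)\quad\text{if }\alpha>1\,,\qquad\text{and the reverse inequality if }\alpha<1\,.
\end{equation}

Write $\Poi_c$ for the Poisson weights with mean $c$. As $n\to\infty$,
\[
p_j\to\Poi_m(j)\,,\qquad q_j\to\sum_{i\leq t}\Poi_t(i)\Poi_{\delta m}(j-i)\,.
\]
Choose $n$ so that $p_j$ and $q_j$ are within a factor $2$ of these limits for all $j\leq2m$. Fix $x>-1$ and let $j=\lfloor m+xw\rfloor$, so that $j-t=\delta m+(1+x)w+O(1)$. Poisson weights decrease beyond the mean, so the last sum lies between $\Poi_t(t)\Poi_{\delta m}(j-t)$ and $\Poi_{\delta m}(j-t)$. Stirling's formula gives
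\[
\ln(1/p_j)=x^2\kappa_m+O(\ln m)\,,\qquad\ln(1/q_j)=(1+x)^2\kappa_m/\delta+O(\ln m)\,.
\]
This proves the second claim, with $A_m=E_j$.

For the first claim, take $x=\eta/(\delta-\eta)>-1$, so that $(1+x)^2/\delta-x^2/\eta=1/(\delta-\eta)$. By \eqref{eq:term}, the ratio $(\delta-\eta)D_\alpha/\kappa_m$ has lower limit at least $1$ when $\alpha>1$, and upper limit at most $1$ when $\alpha<1$. It is nonincreasing in $\alpha$ by Theorem~\ref{th:mono}, so it tends to $1$ for every $\alpha$.
\end{proof}

\subsection{The logarithm in Theorem~\ref{th:B}}

Let $\theta$ be uniform on $\{1,\dots,m\}^j$, with $m\geq2$. We observe $n=jm$ independent bits, arranged in $j$ blocks of length $m$. In block $i$, the bit at position $\theta_i$ is fair and the others are $0$. Each block reveals $\theta_i$ with probability $1/2$, so $I=(j/2)\ln m$. The excess is at most $V=jm/2$.

Let $Z_\theta=1$ if there are at least $t$ ones and all of them are at positions prescribed by $\theta$, and let $Z_\theta=0$ otherwise. Then we may take $q=m^{-t}$, and $p_\theta$ is the probability of at least $t$ heads in $j$ fair tosses.

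First let $j$ be an even square and $t=j/2+\sqrt j$. By the central limit theorem, $\ell$ is bounded by an absolute constant, while
\[
\ln(1/q)-I=\sqrt j\,\ln m\geq\sqrt{2I\ln(V/I)}\,.
\]
So the second-order term of \eqref{eq:B} with $C=\ln(V/I)$, displayed in \eqref{eq:better}, has the optimal order.

Now fix $j$, take $t=j$ and let $m\to\infty$. The events $\{Z_\theta=1\}$ are disjoint, $I=\frac12\ln N$ and $\ln N\sim j\ln n$. Yet every success probability equals $2^{-j}$. So the condition $\ln N\gg\ln n$ is needed, even for binary observations.

\subsection{Assumptions that cannot be dropped}\label{sec:needed}

\paragraph{The form of the alternatives.}
For any $\P$ and any event $A$ with $p=\P(A)\in(0,1)$, the alternative $\Q=q\,\P(\,\cdot\mid A)+(1-q)\,\P(\,\cdot\mid A^c)$ has $\KL(\P,\Q)=\kl(p,q)$. Thus \eqref{eq:GMS} is an equality for some alternatives, even when $\P$ is a product.

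\paragraph{The geometric mean.}
Take $N$ hypotheses for a Bernoulli sample, with parameters in $[1/3,2/3]$. Let half of the parameters be equal, and let the others be distinct from these and from each other. The model is $\frac12$--bounded. As $n\to\infty$, $I\to\frac12\ln(2N)$, and the best $\ol p$ tends to $\frac12+\frac1N$. So \eqref{eq:main} fails for $\ol p$ when $N$ is large.

\paragraph{Independence.}
Take $N$ distinct parameters in $[1/3,2/3]$. Let a first fair bit decide whether the later bits follow the true parameter or are fair. All conditional likelihood ratios are at least $1/2$, and $I\leq\frac12\ln N$. Yet all success probabilities can be made at least $\frac12-o(1)$ as $n\to\infty$.

\end{document}
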